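\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\forces}{\Vdash}
\newcommand{\cat}{{}^\frown}
\newcommand{\res}{\mathord{\restriction}}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\DC}{\mathrm{DC}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Col}{Col}

\title{The Least Inaccessible Cardinal Can Be Supercompact}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a model of $\ZF$ in which the least weakly inaccessible cardinal $\kappa$ is supercompact, in the sense that $P_\kappa(X)$ carries a normal fine measure for every set $X$.

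In this model $V_\kappa$ satisfies $\ZFC$ and $\DC_{<\kappa}$ holds.

For every regular $\mu<\kappa$ some normal measure on $\kappa$ concentrates on ordinals of cofinality $\mu$. The case $\mu=\omega_1$ answers a question of Mohammadpour, Rajala and Thei.

We start from one supercompact cardinal and use Radin forcing.
\end{abstract}

\maketitle

\section{Introduction}

We begin with the results which lead to our problem. In $\ZFC$ a measurable cardinal has many inaccessible cardinals below it. Jech \cite{Jech68} and Takeuti \cite{Takeuti} showed that without choice $\omega_1$ can be measurable, and even supercompact. It is much harder to keep a measurable cardinal inaccessible while removing the inaccessibles below it. Hayut and Karagila \cite{HK} made the first measurable cardinal the first Mahlo cardinal, and showed that one measurable cardinal does not suffice for making it the first inaccessible. Gitik, Hayut and Karagila \cite{GHK} then proved, from a degree of supercompactness, that the first measurable can be the first inaccessible.

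A normal measure on the first inaccessible has to concentrate on singular cardinals, and hence on one cofinality. Mohammadpour, Rajala and Thei \cite{MRT} returned to this configuration in the setting of determinacy. They asked whether the least inaccessible can be the least measurable and carry a normal measure concentrating on cofinality $\omega_1$ \cite[Question 4.2]{MRT}.

We show that it can, and that all cofinalities can occur in one model. In that model the least inaccessible $\kappa$ is moreover supercompact, $V_\kappa$ satisfies $\ZFC$, and $\DC_{<\kappa}$ holds. Choice for families indexed by $\kappa$ necessarily fails.

Radin forcing was introduced in \cite{Radin}, and its version for coherent sequences is due to Mitchell \cite{Mitchell}. Foreman and Woodin \cite{FW} developed the supercompact version together with its projection to the ordinary one. Cummings, Friedman and Golshani \cite{CFG} used permutations to control the sets which are definable in the supercompact extension. The plan of singularizing by supercompact Radin forcing, and then passing to a choiceless submodel, comes from \cite{GHK}.

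Our construction rests on three choices. The top sequence of measures on $P_\kappa(\kappa^+)$ has length $\kappa^{++}$. This keeps $\kappa$ regular in the full extension, and so gives $\DC_{<\kappa}$. Next, we use all the measures beyond a repeat point of the projected sequence. The projection has stabilized there, but the supercompact forcing still sees the cofinality of the index, and this gives the various cofinalities. Finally, the sequence is built from a Laver function, so that each of its measures comes from embeddings of arbitrarily high supercompactness.

The sections are arranged as follows. In section \ref{Sequences} we build the measures. In section \ref{Forcing} we define the forcing $P$ and its ordinal version $\bar P$, and in section \ref{Basic} we describe the generic chain. In section \ref{Dense} we show that short sequences are added by initial segments of $P$. In section \ref{Prikry} we prove Prikry's condition. Section \ref{Cofinalities} computes cofinalities. In section \ref{Projection} we project $P$ to $\bar P$ and find measures in $V^{\bar P}$. Section \ref{Automorphisms} shows that a definable set depends only on the projection and on an initial segment. In section \ref{Model} we define the model $N$, and in section \ref{Kappa} we find the measures in it. Section \ref{Summary} states the result, and section \ref{Remarks} lists some open points.

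Stronger conditions are smaller. General facts on forcing and on relative definability can be found in \cite{JechBook}. The properties of Radin forcing which we need are proved here.

In $\ZF$ we let $P_\kappa(X)$ be the set of subsets of $X$ which can be well ordered in type less than $\kappa$. A \emph{measure} is an ultrafilter closed under intersections of sequences of length less than $\kappa$. A measure on $P_\kappa(X)$ is \emph{fine} if it contains $\{x\mid a\in x\}$ for each $a\in X$. It is \emph{normal} if it contains $\{x\mid \forall a\in x\ \ x\in Y_a\}$ whenever it contains all members of the family $\langle Y_a\mid a\in X\rangle$.

\section{Coherent sequences}\label{Sequences}

From now on $V\models\ZFC$, $\kappa$ is supercompact, and $2^\kappa=\kappa^+$. The last assumption can be forced while $\kappa$ stays supercompact \cite{Laver}.

\subsection{Obtaining the measures from embeddings}

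\begin{definition}
Let $\alpha$ be inaccessible. $X^\alpha$ is the set of $x\subseteq\alpha^+$ such that $\kappa_x=x\cap\alpha$ is an inaccessible cardinal below $\alpha$ and $|x|=\kappa_x^+$. We write $w\prec x$ if $w\subseteq x$ and $\kappa_w<\kappa_x$, and we set $X_x=\{w\in X^\alpha\mid w\prec x\}$. A \emph{chart} for $x$ is a bijection $b\colon\kappa_x^+\to x$ which is the identity on $\kappa_x$.
\end{definition}

A chart $b$ for $x$ induces an isomorphism $w\mapsto b[w]$ from $(X^{\kappa_x},\prec)$ onto $(X_x,\prec)$, and this isomorphism preserves $\kappa_w$.

Let $U$ be a normal fine measure on $P_\alpha(\alpha^+)$ with ultrapower embedding $j$. Then $j[\alpha^+]\in j(X^\alpha)$, and every $w\prec j[\alpha^+]$ is the image of a member of $X^\alpha$. Hence $X^\alpha\in U$, and
\[
\{x\mid \forall w\prec x\ \ x\in A_w\}\in U\quad\text{whenever $A_w\in U$ for all $w\in X^\alpha$.}
\]
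Also $\{w\mid\pi[w]=w\}\in U$ for every permutation $\pi$ of $\alpha^+$. So the image of $U$ under a chart does not depend on the chart.

Suppose that for each inaccessible $\beta<\alpha$ we have a sequence $\vec U(\beta)=\langle U(\beta,i)\mid i<o(\beta)\rangle$ of normal fine measures on $X^\beta$. For $x\in X^\alpha$ put $o(x)=o(\kappa_x)$, and let $U(x,i)$ be the image of $U(\kappa_x,i)$ on $X_x$. Let $F(x)$ be the family of subsets of $X_x$ which lie in $U(x,i)$ for all $i<o(x)$. When $o(x)=0$ this is the whole power set of $X_x$.

\begin{definition}\label{def:coherent}
A sequence $\langle U_i\mid i<\tau\rangle$ of normal fine measures on $X^\alpha$, with $\tau\le\alpha^{++}$, is \emph{coherent} if for each $i<\tau$:
\begin{enumerate}
\item for $A\subseteq X^\alpha$, $\{x\mid A\cap X_x\in F(x)\}\in U_i$ iff $A\in U_{i'}$ for all $i'<i$;
\item if $e\colon\alpha^+\to\alpha^{++}$ and $i\subseteq\ran e$, then $\{x\mid o(x)=\otp(e[x]\cap i)\}\in U_i$.
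\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:exist}
There are coherent sequences $\vec U(\alpha)$, for the inaccessible $\alpha\le\kappa$, with the following properties.
\begin{enumerate}
\item $o(\alpha)<\alpha^{++}$ for $\alpha<\kappa$, and $o(\kappa)=\kappa^{++}$.
\item For every $\tau<\kappa^{++}$ and every $\lambda$ there is $j\colon V\to M$ with critical point $\kappa$ such that $j(\kappa)>\lambda$, ${}^\lambda M\subseteq M$, and
\[
j(\vec U\res\kappa)(\kappa)=\vec U(\kappa)\res\tau,\qquad U(\kappa,\tau)=\{A\subseteq X^\kappa\mid j[\kappa^+]\in j(A)\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a Laver function $\ell$ \cite{Laver}. Thus for every set $a$ and all large enough $\lambda$ there is a $\lambda$-supercompactness embedding $j$ with $j(\ell)(\kappa)=a$. By recursion on $\alpha<\kappa$, let $\vec U(\alpha)=\ell(\alpha)$ if this is a coherent sequence of length less than $\alpha^{++}$. Otherwise let $\vec U(\alpha)$ be empty.

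We define $U(\kappa,\tau)$ by recursion on $\tau<\kappa^{++}$. Assume that $\vec u=\langle U(\kappa,i)\mid i<\tau\rangle$ is coherent. For large $\lambda$ take a $\lambda$-supercompactness embedding $j\colon V\to M$ with $j(\ell)(\kappa)=\vec u$. By the closure of $M$, the sequence $\vec u$ is coherent in $M$. So $j(\vec U\res\kappa)(\kappa)=\vec u$. There is only a set of possibilities for the measure $\{A\mid j[\kappa^+]\in j(A)\}$. Hence one of them occurs for arbitrarily large $\lambda$, and we let it be $U(\kappa,\tau)$.

We check coherence at $\tau$. Let $x=j[\kappa^+]$. In $M$ the map $j\res\kappa^+$ is a chart for $x$, and it induces $w\mapsto j(w)$. Since $j(A)\cap X_x=j[A]$, we get that $j(A)\cap X_x\in F(x)$ iff $A\in U(\kappa,i)$ for all $i<\tau$. If $\tau\subseteq\ran e$, then $j(e)[x]\cap j(\tau)=j[\tau]$, whose order type is $\tau=o(x)$.
\end{proof}

We fix such sequences.

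\subsection{Two systems of points}

The \emph{main system} has as its points the members of $X^\kappa$, together with a top point $\kappa^+$. For the top point we set $\kappa_{\kappa^+}=\kappa$, $X_{\kappa^+}=X^\kappa$, $o(\kappa^+)=o(\kappa)$ and $U(\kappa^+,i)=U(\kappa,i)$.

The \emph{ordinal system} has as its points the inaccessible cardinals $\alpha\le\kappa$. Here $\prec$ is $<$ and $\kappa_\alpha=\alpha$. The measures at $\alpha$ are the images $\bar U(\alpha,i)$ of $U(\alpha,i)$ under $x\mapsto\kappa_x$, and their intersection is $\bar F(\alpha)$.

When an argument applies to both systems we use the notation of the main one. In both, the following hold for every point $y$ and every $i<o(y)$.
\begin{enumerate}
\item[(R1)] If $x\prec y$, then $|X_x|<\kappa_y$.
\item[(R2)] $U(y,i)$ is a $\kappa_y$-complete ultrafilter on $X_y$. It contains $\{x\mid w\prec x\}$ for each $w\prec y$, and it is closed under diagonal intersections with respect to $\prec$.
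\item[(R3)] For $A\subseteq X_y$, $\{x\mid A\cap X_x\in F(x)\}\in U(y,i)$ iff $A\in U(y,i')$ for all $i'<i$.
\end{enumerate}
For the main system this is seen through charts. For the ordinal system, apply the properties of the main system to preimages under $x\mapsto\kappa_x$.

\begin{definition}
A set $A\subseteq X_y$ is \emph{good} if $A\cap X_w\in F(w)$ for every $w\in A$.
\end{definition}

\begin{lemma}\label{lem:measures}
Let $y$ be a point.
\begin{enumerate}
\item If $i'<i<o(y)$ and $Z\in U(y,i')$, then for $U(y,i)$-almost all $x$ the set $Z\cap X_x$ lies in one of the measures at $x$.
\item If $B_x\in F(x)$ for $U(y,i)$-almost all $x$, then there is $B\subseteq X_y$, lying in $U(y,i')$ for all $i'<i$, such that $B\cap X_x=B_x$ for $U(y,i)$-almost all $x$.
\item If $\tau\le o(y)$ and $A\in U(y,i)$ for all $i<\tau$, then $A$ has a good subset with the same property.
\end{enumerate}
\end{lemma}

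\begin{proof}
For (1), apply (R3) to the complement of $Z$.

For (2), let $B=\{w\mid\{x\mid w\in B_x\}\in U(y,i)\}$. A diagonal intersection gives $B\cap X_x=B_x$ almost everywhere. Then apply (R3).

For (3), let $A^0=A$ and $A^{n+1}=\{w\in A^n\mid A^n\cap X_w\in F(w)\}$. By (R3) these sets lie in the required measures. By completeness so does their intersection, and the intersection is good.
\end{proof}

\section{Radin Forcing}\label{Forcing}

Let $y$ be a point of either system.

\begin{definition}
A condition in $P_y$ is of the form
\[
p=\langle(x_0,A_0),\dots,(x_n,A_n)\rangle
\]
where
\begin{enumerate}
\item $x_0\prec\dots\prec x_n=y$,
\item $A_k\in F(x_k)$, and $A_k=\emptyset$ if $o(x_k)=0$,
\item if $k>0$ and $w\in A_k$, then $x_{k-1}\prec w$.
\end{enumerate}
The \emph{stem} of $p$ is $\{x_0,\dots,x_n\}$.
\end{definition}

\begin{definition}
Let $p$ be as above. We write $q\le p$ if the stem of $q$ includes the stem of $p$ and the following holds. Whenever $(w,B)$ occurs in $q$ and $k$ is least with $w\preceq x_k$, we have $w\in A_k\cup\{x_k\}$ and $B\subseteq A_k$. We write $q\le^*p$ if in addition the two stems are equal.
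\end{definition}

We let $P$ be the forcing at the top point of the main system, and $\bar P$ the forcing at the top point of the ordinal system.

Conditions with the same stem are compatible. If $A_k$ is good, then any finite $\prec$-increasing sequence from $A_k$ can be \emph{inserted} below $x_k$. To do so, give each new point $w$ the part of $A_k$ between the previous point of the stem and $w$, or the empty set if $o(w)=0$. Then restrict $A_k$ to the points above the last new one.

A \emph{lower part} for $y$ is either the empty sequence or a member of $P_x$ for some $x\prec y$. We write $s\prec w$ if $s$ is empty or $s\in P_x$ with $x\prec w$. When $o(y)>0$ and $A\in F(y)$, we let $s\cat A$ denote the condition
\[
s\cat\langle(y,\{w\in A\mid s\prec w\})\rangle.
\]
By (R1), $|P_x|<\kappa_y$ for $x\prec y$. So if $A_s\in U(y,i)$ for all lower parts $s$, then
\[
\{w\mid \forall s\prec w\ \ w\in A_s\}\in U(y,i).
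\]
We call this set a diagonal intersection too.

If $z$ is in the stem of $p$, then $p\res z\in P_z$ is the part of $p$ up to and including $z$. The cone below $p$ is the product of the cone below $p\res z$ and a forcing which consists of the parts above $z$.

\section{Basic Properties of $P$}\label{Basic}

Let $G$ be $P$-generic over $V$.

\begin{definition}
$\cC$ is the set of members of $X^\kappa$ which occur in stems of conditions in $G$, and $C=\{\kappa_x\mid x\in\cC\}$. For $z\in\cC$, $G\res z$ is the $P_z$-generic filter generated by the conditions $p\res z$, where $p\in G$ has $z$ in its stem.
\end{definition}

The set $\cC$ is well ordered by $\prec$.

\begin{lemma}\label{lem:chain}
Let $y\in\cC\cup\{\kappa^+\}$.
\begin{enumerate}
\item If $o(y)=0$, then $\cC\cap X_y$ is empty or has a last point.
\item Let $o(y)>0$. Every $A\in F(y)$ includes a final segment of $\cC\cap X_y$. Every $Z\in U(y,i)$ meets $\cC\cap X_y$ cofinally. Moreover $\cC\cap X_y$ has no last point, and its union is $y$.
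\item $C$ is a club in $\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $(y,A)$ occurs in $p\in G$, then $A$ contains every point of $\cC$ between $y$ and the previous point of the stem. This gives (1) and, by density, the first statement of (2). For the second statement, shrink $A$ to a good set and insert a point of $Z$. The last statement follows by fineness.

By (2), $C$ is unbounded. Let $\gamma<\kappa$, and let $p$ be a condition such that $\kappa_{x_k}\ne\gamma$ for all $k$. Take the least $k$ with $\kappa_{x_k}>\gamma$, and shrink $A_k$ to $\{w\in A_k\mid\kappa_w>\gamma\}$. The resulting condition forces that $\gamma$ is not a limit point of $C$. So $C$ is closed.
\end{proof}

Thus the limit points of $C$ below $\kappa$ are exactly the $\kappa_y$ with $y\in\cC$ and $o(y)>0$.

\section{Large Sets and Dense Open Subsets}\label{Dense}

This section is devoted to the following theorem.

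\begin{theorem}\label{thm:short}
Every sequence of ordinals of length less than $\kappa$ in $V[G]$ belongs to $V[G\res z]$ for some $z\in\cC$.
\end{theorem}

We first prove a lemma which holds in both systems. Let $o(y)>0$, and let $S$ be a set of finite increasing sequences from $X_y$. Put $S_0=S$. Let $S_{n+1}$ consist of the members of $S_n$, together with those increasing $t$ for which
\[
\{x\mid t\cat\langle x\rangle\in S_n\}\in U(y,i)\quad\text{for some } i<o(y).
\]

\begin{lemma}\label{lem:reach}
If the empty sequence lies in no $S_n$, then there is $A\in F(y)$ such that no increasing sequence from $A$ lies in $S$.
\end{lemma}

\begin{proof}
Let $S_\omega=\bigcup_nS_n$. For increasing $t\notin S_\omega$, countable completeness gives
\[
A_t=\{x\mid t\cat\langle x\rangle\notin S_\omega\}\in F(y).
\]
Let $A$ be the diagonal intersection of these sets. By induction on length, no increasing sequence from $A$ lies in $S_\omega$.
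\end{proof}

\begin{proof}[Proof of \ref{thm:short}]
Let $\mu<\kappa$, let $\dot f$ be forced by every condition to be a function from $\mu$ to the ordinals, and let $p=s^p\cat A^p\in P$. We find $q\le p$ and a point $z$ such that $q\forces\dot f\in V[\dot G\res z]$.

Say that a lower part $s$ \emph{settles} $\xi<\mu$ if $s\cat A$ decides $\dot f(\xi)$ for some $A$. By a diagonal intersection there is a good $A^*\subseteq A^p$ in $F(\kappa^+)$ such that $s\cat A^*$ decides $\dot f(\xi)$ whenever $s$ settles $\xi$.

For a lower part $r$ and $\xi<\mu$, let $S^{r,\xi}$ be the set of all $\langle z_1,\dots,z_m\rangle$, $m\ge0$, such that some lower part
\[
r'\cat\langle(z_1,B_1),\dots,(z_m,B_m)\rangle,\qquad r'\le r,
\]
settles $\xi$. If $r$ is empty, we take $r'$ to be empty. Every $A\in F(\kappa^+)$ contains a sequence of $S^{r,\xi}$, because $r\cat A$ has an extension deciding $\dot f(\xi)$. By \ref{lem:reach} the empty sequence lies in some $S^{r,\xi}_n$.

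For each $t\in S^{r,\xi}_{n+1}\setminus S^{r,\xi}_n$ fix an index $i$ which witnesses this. There are at most $\kappa^+$ tuples $(r,\xi,n,t)$. So some $\tau$ with $0<\tau<\kappa^{++}$ exceeds all the chosen indices. If $B\in\bigcap_{i<\tau}U(\kappa,i)$, then $B$ contains a sequence of each $S^{r,\xi}$. Indeed, start with the empty sequence and repeatedly append a point of $B$ which lowers $n$.

We claim that
\[
Z^{r,\xi}=\{z\mid\text{every $B\in F(z)$ contains a sequence of }S^{r,\xi}\}\in U(\kappa,\tau).
\]
Otherwise choose a counterexample $B_z$ for almost every $z$, and let $B$ be given by \ref{lem:measures}(2). Then $B$ contains some $t\in S^{r,\xi}$. For almost all $z$ the points of $t$ lie in $B\cap X_z=B_z$, a contradiction.

Choose $z\in A^*$ with $s^p\prec z$ and $o(z)>0$, such that $z\in Z^{r,\xi}$ for all $r\prec z$ and all $\xi<\mu$. Let $q$ be the result of inserting $z$ into $s^p\cat A^*$.

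Fix $\xi<\mu$. We show that the conditions $s\cat\langle(z,B')\rangle$ in which $s$ settles $\xi$ are dense below $q\res z$. Let $r\cat\langle(z,B)\rangle\le q\res z$. We may assume that $B$ is good. It contains some $\langle z_1,\dots,z_m\rangle\in S^{r,\xi}$, with witnesses $r',B_1,\dots,B_m$. Then
\[
s=r'\cat\langle(z_1,B_1\cap B),\dots,(z_m,B_m\cap B)\rangle
\]
settles $\xi$, and $s\cat\langle(z,\{w\in B\mid s\prec w\})\rangle$ extends the given condition.

For every condition $c=s\cat\langle(z,B')\rangle$ in this dense set we have $c\cat A^*\le s\cat A^*$. So $c\cat A^*$ decides $\dot f(\xi)$. Hence, if $q\in G$, the function $f$ can be read off from $G\res z$.
\end{proof}

\section{Prikry's condition}\label{Prikry}

This section applies to both systems. The argument is Radin's \cite{Radin}; see also \cite{Gitik}. Its main step turns a set which is large for one measure into a set which is large for all of them, as in \cite[Section 3]{Merimovich}.

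Let $o(y)>0$, and let $\sigma$ be a statement in the forcing language of $P_y$. Call a lower part $s$ \emph{positive for $\sigma$} if $s\cat A\forces\sigma$ for some $A\in F(y)$.

\begin{lemma}\label{lem:fill}
Let $s$ be a lower part, and let $Z_s$ be the set of $z$ such that $s\cat\langle(z,B)\rangle$ is positive for some $B$. If $Z_s\in U(y,i)$ for some $i$, then $s$ is positive.
\end{lemma}

\begin{proof}
By a diagonal intersection choose $A^1\in F(y)$ such that $t\cat A^1\forces\sigma$ for all positive $t$. For $z\in Z_s$ fix a witness $B_z$. Let $B$ be given by \ref{lem:measures}(2). Let $B'\subseteq B\cap A^1$ be good and lie in $U(y,i')$ for all $i'<i$. Set
\begin{align*}
Z&=\{z\in Z_s\mid B\cap X_z=B_z\text{ and }B'\cap X_z\in F(z)\},\\
Z'&=\{w\in X_y\mid Z\cap X_w\text{ lies in one of the measures at }w\}.
\end{align*}
Then $Z\in U(y,i)$, and $Z'\in U(y,i')$ for all $i'>i$. So
\[
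A=A^1\cap(B'\cup Z\cup Z')\in F(y).
\]
We show that $s\cat A\forces\sigma$.

Let $q\le s\cat A$. Let $w$ be the first point of the stem of $q$ which is above $s$ and is not in $B'$. Possibly $w=y$. If $w\in Z$, put $z=w$. Otherwise $Z\cap X_w$ lies in one of the measures at $w$. In that case we make the set attached to $w$ good, and insert a point $z\in Z$ just below $w$.

In either case, all points of the stem strictly between $s$ and $z$ lie in $B'$. Intersect with $B'$ the sets attached to these points and to $z$. This is possible because $B'$ is good and $B'\cap X_z\in F(z)$. Since $B'\cap X_z\subseteq B_z$, the resulting condition extends both $q$ and $s\cat\langle(z,B_z)\rangle\cat A^1$. Hence it forces $\sigma$.
\end{proof}

\begin{theorem}\label{thm:prikry}
For every point $y$, every $p\in P_y$ and every statement $\sigma$, some $p^*\le^*p$ decides $\sigma$.
\end{theorem}

\begin{proof}
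We use induction on $\kappa_y$. If $o(y)=0$, the cone below $p$ is trivial or is isomorphic to a cone in some $P_x$ with $x\prec y$. So assume that $o(y)>0$, and write $p=r\cat A^0$.

By \ref{lem:fill} and diagonal intersections there is $A^*\subseteq A^0$ in $F(y)$ such that the following hold, both for $\sigma$ and for $\neg\sigma$.
\begin{enumerate}
\item If $s$ is positive, then $s\cat A^*$ forces the statement.
\item If $s\cat\langle(z,B)\rangle$ is positive and $z\in A^*$, then $s$ is positive.
\end{enumerate}
Take any extension of $r\cat A^*$ which decides $\sigma$. By (2) we can remove its points above $r$ one at a time, and what remains is positive for $\sigma$ or for $\neg\sigma$. If $r$ is empty, we are done by (1).

Otherwise $r\in P_x$ for some $x\prec y$. The same argument works below any extension of $r$. So the conditions which are positive for $\sigma$ or for $\neg\sigma$ are dense below $r$. By induction, some $r^*\le^*r$ decides whether the $P_x$-generic filter contains a condition positive for $\sigma$. Then the conditions positive for one fixed statement, $\sigma$ or $\neg\sigma$, are dense below $r^*$. By (1), $r^*\cat A^*$ forces that statement.
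\end{proof}

\section{Cardinals and Cofinalities in $V^P$}\label{Cofinalities}

\begin{lemma}\label{lem:bounded}
Let $z\in\cC$ and let $z'$ be the next point of $\cC$. Every bounded subset of $\kappa_{z'}$ in $V[G]$ belongs to $V[G\res z]$.
\end{lemma}

\begin{proof}
Let $\dot a$ name a subset of $\gamma<\kappa_{z'}$. Let $p$ be a condition in whose stem $z$ and $z'$ are consecutive, and let $u$ be its part above $z$. For each $r\le p\res z$ and each $\xi<\gamma$, apply \ref{thm:prikry} to $r\cat u$ and the statement $\xi\in\dot a$. There are fewer than $\kappa_{z'}$ pairs $(r,\xi)$, and the measures at points above $z$ are $\kappa_{z'}$-complete. So the upper parts of the resulting conditions have a common extension $u^*$ with the same stem. For each $\xi$, the $r$ such that $r\cat u^*$ decides $\xi\in\dot a$ are dense below $p\res z$. The lemma follows by density.
\end{proof}

\begin{corollary}\label{cor:inacc}
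In $V[G]$, $\kappa$ is inaccessible, and so is every $\beta\in C$ which is not a limit point of $C$.
\end{corollary}

\begin{proof}
Each $P_z$ has size less than $\kappa$. So $\kappa$ is regular by \ref{thm:short}, and it is strong limit by \ref{lem:bounded}.

Let $\beta=\kappa_z$ with $o(z)=0$. By \ref{lem:bounded} all subsets of $\beta$ lie in $V[G\res z]$. This model is either $V$ or an extension of $V$ by $P_x$, where $x$ is the predecessor of $z$ in $\cC$. Since $|P_x|<\beta$, the cardinal $\beta$ remains inaccessible.
\end{proof}

\begin{theorem}\label{thm:cof}
Let $y\in\cC$, $\alpha=\kappa_y$ and $\rho=o(y)>0$.
\begin{enumerate}
\item If $\rho$ is a limit ordinal and $\cf^V\rho=\mu<\alpha$, then in $V[G]$ there is a nondecreasing cofinal map from $\mu$ into $\alpha$.
\item Otherwise $\cf^{V[G]}\alpha=\omega$.
\end{enumerate}
In particular, every limit point of $C$ below $\kappa$ is singular in $V[G]$.
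\end{theorem}

\begin{proof}
As $\rho<\alpha^{++}$, there is a surjection $e\colon y\to\rho$ in $V$. For $x\prec y$ there is at most one $i\in e[x]$ with $o(x)=\otp(e[x]\cap i)$. If it exists, we call it $I(x)$. By \ref{def:coherent}(2) and fineness, $\{x\mid I(x)=i\}\in U(y,i)$ for each $i<\rho$. Together with (R3) this gives
\[
\bigl\{x\bigm| I(x)\text{ is defined and }\{w\prec x\mid I(w)<I(x)\}\in F(x)\bigr\}\in F(y).
\]
Let $\cD$ be a nonempty final segment of $\cC\cap X_y$ which is included in this set. By \ref{lem:chain} we have:
\begin{enumerate}
\item[(a)] for each $i<\rho$, cofinally many $x\in\cD$ have $I(x)=i$;
\item[(b)] if $x\in\cD$ is a limit point of $\cC$, then $I(w)<I(x)$ for all sufficiently large $w\in\cC\cap X_x$.
\end{enumerate}
Also, every subset of $\cD$ which is bounded below $y$ has a supremum in $\cD$.

Suppose that $\rho$ is a limit and $\cf^V\rho=\mu<\alpha$. Let $\langle i_\xi\mid\xi<\mu\rangle$ be increasing and cofinal in $\rho$. Let $x_\xi$ be the first $x\in\cD$ with $I(x)\ge i_\xi$. The sequence of the $x_\xi$ is nondecreasing, and it is not eventually constant. If it had a supremum $x\in\cD$, then (b) would give $I(x)>i_\xi$ for all $\xi$. This is impossible, so the $\kappa_{x_\xi}$ are cofinal in $\alpha$.

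Suppose that $\rho=i+1$. By (a) there is an increasing $\omega$-sequence in $\cD$ on which $I$ takes the value $i$. By (b) it is cofinal in $\cD$.

Finally, suppose that $\rho$ is a limit and $\cf^V\rho\ge\alpha$. Then $e[x]$ is bounded in $\rho$ for each $x\prec y$. By (a) choose $x_0\prec x_1\prec\dotsb$ in $\cD$ with $I(x_{n+1})>\sup e[x_n]$. If this sequence had a supremum $x\in\cD$, then $x=\bigcup_nx_n$ by \ref{lem:chain}. So $I(x)\in e[x_n]$ for some $n$. Then $I(x)<I(x_m)$ for all $m>n$, contradicting (b).
\end{proof}

\section{The Projection to $\bar P$}\label{Projection}

\subsection{The projected generic}
For $p=\langle(x_k,A_k)\mid k\le n\rangle\in P$ let
\[
\bar p=\langle(\kappa_{x_k},\{\kappa_w\mid w\in A_k\})\mid k\le n\rangle\in\bar P.
\]
The map $p\mapsto\bar p$ is order preserving.

\begin{definition}
A condition $r\le^*\bar p$ is a \emph{shadow} of $p$ if for every $r'\le r$ there is $q\le p$ with $\bar q\le^*r'$.
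\end{definition}

\begin{lemma}\label{lem:shadow}
Every $p\in P$ has a shadow.
\end{lemma}

\begin{proof}
We may assume that all the sets $A_k$ are good. Fix $k$ with $o(x_k)>0$. Let $S$ be the set of increasing sequences of inaccessibles below $\kappa_{x_k}$ which are not of the form $\langle\kappa_{w_1},\dots,\kappa_{w_m}\rangle$ with $w_1\prec\dots\prec w_m$ in $A_k$. Form the sets $S_n$ in the ordinal system at $\kappa_{x_k}$.

Suppose that the empty sequence lies in some $S_n$. The preimage of a set in $\bar U(\kappa_{x_k},i)$ lies in $U(x_k,i)$. So we can choose $w_1\prec w_2\prec\dotsb$ in $A_k$ such that $\langle\kappa_{w_1},\dots,\kappa_{w_m}\rangle\in S_{n-m}$, until we reach $S$. This contradicts the definition of $S$.

By \ref{lem:reach}, then, there is $B_k\in\bar F(\kappa_{x_k})$ all of whose increasing sequences lift to increasing sequences from $A_k$. Let $r$ be $\bar p$ with its nonempty sets replaced by the $B_k$.

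Given $r'\le r$, lift the new points of $r'$ and insert them into $p$. Then intersect each set of the resulting condition with the preimage of the corresponding set of $r'$. This gives the required $q$.
\end{proof}

Let $\bar G=\{r\in\bar P\mid\exists p\in G\ \ \bar p\le r\}$.

\begin{corollary}\label{cor:proj}
$\bar G$ is $\bar P$-generic over $V$. If $D\in V$ is dense below a member of $G$, then some $p\in D\cap G$ has a shadow in $\bar G$.
\end{corollary}

\begin{proof}
Let $\bar D\subseteq\bar P$ be dense open and let $p\in P$. Extend a shadow of $p$ to some $r'\in\bar D$. Then there is $q\le p$ with $\bar q\in\bar D$. This proves genericity. For the second statement, every $p\in D$ has a shadow $r$ and an extension $q$ with $\bar q\le r$. By density, $G$ contains such a $q$.
\end{proof}

Note that $C$ is the set of ordinals below $\kappa$ which occur in stems of members of $\bar G$.

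\subsection{Measures in $V[\bar G]$}
Each subset of $\kappa$ which is not in $\bar F(\kappa)$ is missing from some $\bar U(\kappa,i)$. Since $2^\kappa=\kappa^+$, there is $\tau_0$ with $0<\tau_0<\kappa^{++}$ such that
\[
\bar F(\kappa)=\bigcap_{i<\tau}\bar U(\kappa,i)\qquad\text{whenever }\tau_0\le\tau\le\kappa^{++}.
\]
This is a repeat point of the ordinal system. The next proof is the usual lifting at a repeat point \cite{Radin,Gitik}, applied to a supercompactness embedding.

\begin{theorem}\label{thm:measure}
Let $\mu<\kappa$ be an infinite regular cardinal of $V$, let $\lambda\ge\kappa^+$, and let $K=P_\kappa(\lambda)^V$. In $V[\bar G]$ there is a normal fine measure $W$ on $K$ which contains
\[
\{x\in K\mid \mu<x\cap\kappa\in C\text{ and }\cf^V(o(x\cap\kappa))=\mu\}.
\]
\end{theorem}

\begin{proof}
Choose $\tau$ of cofinality $\mu$ with $\tau_0\le\tau<\kappa^{++}$. Let $j\colon V\to M$ be given by \ref{lem:exist}(2) for $\tau$ and $\lambda$. In the ordinal system of $M$, the measures at the point $\kappa$ are the $\bar U(\kappa,i)$ for $i<\tau$. Their intersection is $\bar F(\kappa)$. So every $r\in\bar P$ is a lower part for $j(\kappa)$, and $r\cat B\in j(\bar P)$ for $B\in j(\bar F(\kappa))$.

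Let $B^*=\bigcap\{j(A)\mid A\in\bar F(\kappa)\}$. By the closure of $M$, $B^*\in j(\bar F(\kappa))$. If $A\in\bar F(\kappa)$, then $A\in\bar U(\kappa,\tau)$, and so $\kappa\in j(A)$. Also $j(A)\cap\kappa=A$. It follows that
\begin{equation}\label{eq:below}
r\cat B^*\le j(r)\qquad\text{for all }r\in\bar P.
\end{equation}

For a $\bar P$-name $\dot Y$ of a subset of $K$, let $\sigma(\dot Y)$ be the statement $j[\lambda]\in j(\dot Y)$. Put the interpretation of $\dot Y$ into $W$ iff there are $r\in\bar G$ and $B\subseteq B^*$ such that $r\cat B\forces\sigma(\dot Y)$ in $M$.

By \ref{thm:prikry} applied in $M$, the $r$ for which some $r\cat B$ decides $\sigma(\dot Y)$ are dense in $\bar P$. Any two conditions $r\cat B$ and $r'\cat B'$ with $r,r'\in\bar G$ have a common extension of the same form. Together with \eqref{eq:below}, this shows that the definition does not depend on the name, and that $W$ is an ultrafilter.

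$W$ contains every $Y\subseteq K$ in $V$ with $j[\lambda]\in j(Y)$. Hence it is fine, and it concentrates on the $x$ with $\mu<x\cap\kappa$ and $\cf^V(o(x\cap\kappa))=\mu$. It contains $\{x\mid x\cap\kappa\in C\}$, because $\kappa$ is in the stem of every $r\cat B$.

For normality, suppose that $r_0\in\bar G$ forces $\dot Y_\gamma\in\dot W$ for all $\gamma<\lambda$. For each pair $(r,\gamma)$ choose, if possible, a set $B$ with $r\cat B\forces\sigma(\dot Y_\gamma)$. There are at most $\lambda$ pairs. So the chosen sets and $B^*$ have an intersection $B^{**}\in j(\bar F(\kappa))$. For each $\gamma$, the $r$ with $r\cat B^{**}\forces\sigma(\dot Y_\gamma)$ are dense below $r_0$. Hence $r_0\cat B^{**}\forces\sigma(\dot Y_\gamma)$ for all $\gamma<\lambda$. So this condition forces $j[\lambda]$ into the image of the diagonal intersection of the $\dot Y_\gamma$.

Finally, $\{x\mid\gamma\subseteq x\}\in W$ for each $\gamma<\kappa$. So normality implies $\kappa$-completeness.
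\end{proof}

\section{Automorphisms}\label{Automorphisms}

Let $\Gamma\in V$ be a permutation of $\kappa^+$ which is the identity on $\kappa$. If $b$ is a chart for $x$, then $\Gamma\circ b$ is a chart for $\Gamma[x]$. Likewise, $\Gamma$ preserves the measures at the top point. So $x\mapsto\Gamma[x]$ is an automorphism of the main system, and it induces an automorphism of $P$ with $\overline{\Gamma p}=\bar p$. If $\Gamma$ is also the identity on a point $z$ in the stem of $p$, then $(\Gamma p)\res z=p\res z$. Permutations were used in this way in \cite{CFG}.

\begin{lemma}\label{lem:gamma}
Suppose that $z\in X^\kappa$ is in the stems of $p$ and $q$, that $p\res z=q\res z$, and that $\bar p$ and $\bar q$ have the same stem. Then there is $\Gamma$, equal to the identity on $\kappa\cup z$, such that $\Gamma p$ and $q$ have the same stem.
\end{lemma}

\begin{proof}
Let $z=x_0\prec\dots\prec x_n=\kappa^+$ and $z=y_0\prec\dots\prec y_n=\kappa^+$ list the two stems from $z$ on. Then $\kappa_{x_k}=\kappa_{y_k}$ for all $k$. The sets $x_{k+1}\setminus(x_k\cup\kappa)$ and $y_{k+1}\setminus(y_k\cup\kappa)$ both have cardinality $\kappa_{x_{k+1}}^+$. Let $\Gamma$ map the first onto the second for each $k<n$.
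\end{proof}

\begin{theorem}\label{thm:definable}
Let $z\in\cC$, and let $Y\subseteq V$ be a set which is definable in $(V[G],\in,V)$ from $\bar G$, $G\res z$ and a member of $V$. Then $Y\in V[\bar G][G\res z]$.
\end{theorem}

\begin{proof}
Let $\varphi(a)$ be the statement of the forcing language which expresses $a\in Y$, using the canonical names for $\bar G$ and $G\res z$. We consider only conditions with $z$ in their stems. If $\Gamma$ is the identity on $\kappa\cup z$, then applying $\Gamma$ to a generic filter changes neither the extension nor these two parameters. So $p\forces\varphi(a)$ iff $\Gamma p\forces\varphi(a)$.

It suffices to show that $a\in Y$ iff there is $p$ such that
\[
p\forces\varphi(a),\qquad p\res z\in G\res z,\qquad p\text{ has a shadow in }\bar G.
\]
If $a\in Y$, such a $p$ is given by \ref{cor:proj}.

Conversely, let $p$ be as displayed, with shadow $r\in\bar G$, and suppose that $a\notin Y$. Choose $q\in G$ with $q\forces\neg\varphi(a)$, $q\res z\le p\res z$ and $\bar q\le r$. As $r$ is a shadow of $p$, there is $p'\le p$ with $\bar p'\le^*\bar q$. Replace $p'\res z$ by $q\res z$. The result $p''$ still extends $p$, and $\bar p''$ has the same stem as $\bar q$. By \ref{lem:gamma}, some $\Gamma p''$ is compatible with $q$. This is a contradiction, since $\Gamma p''\forces\varphi(a)$.
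\end{proof}

\section{The Model $N$}\label{Model}

\subsection{Collapsing between the points of $C$}
Work in $V[G]$. For $\alpha\in C\cup\{\omega\}$ let $\alpha'$ be the least point of $C$ above $\alpha$. Let $Q$ be the product of the collapses $\Col(\alpha^+,\alpha')$, for $\alpha\in C\cup\{\omega\}$, with supports bounded in $\kappa$. Let $H$ be $Q$-generic over $V[G]$, and put $V^*=V[G][H]$.

If $\beta\in C$ is not a limit point of $C$, then $Q=Q_{<\beta}\times Q_{\ge\beta}$. By \ref{cor:inacc}, $Q_{<\beta}\subseteq V_\beta^{V[G]}$ has size $\beta$, and $Q_{\ge\beta}$ is closed under descending sequences of length at most $\beta$. By Easton's lemma, every $\beta$-sequence of ordinals in $V^*$ lies in $V[G][H\res\beta]$. Moreover $Q_{\ge\beta}$ is weakly homogeneous.

\begin{definition}
A \emph{cut} is a pair $(z,\beta)$ such that $z\in\cC$, $\beta\in C$ is not a limit point of $C$, and $\beta\le\kappa_z$.
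\end{definition}

If $(z,\beta)$ is a cut, then by \ref{lem:bounded} the model $V[G\res z]$ contains $Q_{<\beta}$ and a bijection of it with $\beta$.

\begin{lemma}\label{lem:star}
\begin{enumerate}
\item Every sequence of ordinals of length less than $\kappa$ in $V^*$, and every member of $V_\kappa^{V^*}$, lies in $V[G\res z][H\res\beta]$ for some cut $(z,\beta)$.
\item In $V^*$, $\kappa$ is inaccessible and no smaller cardinal is weakly inaccessible.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f$ be a sequence of ordinals of length $\mu<\kappa$. Then $f\in V[G][H\res\beta]$ for some $\beta$. Fix a name for $f$, and consider the partial function on $\mu\times Q_{<\beta}$ which records the value forced by each condition. By \ref{thm:short} this function lies in $V[G\res z]$ for all large enough $z$. So $f\in V[G\res z][H\res\beta]$. The latter model is an extension of $V$ by a forcing of size less than $\kappa$. Hence $\kappa$ is regular in $V^*$.

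All subsets of $\beta$ in $V^*$ lie in $V[G][H\res\beta]$, so $\kappa$ is strong limit. Therefore each member of $V_\kappa^{V^*}$ is coded by a bounded subset of $\kappa$. This completes (1).

Let $\alpha\in C\cup\{\omega\}$. The only ordinal in $(\alpha,\alpha']$ which can be a cardinal of $V^*$ is $(\alpha^+)^{V[G]}$, and it is not a limit cardinal. So every uncountable limit cardinal below $\kappa$ is a limit point of $C$. By \ref{thm:cof} it is singular.
\end{proof}

\subsection{Sets in $N$}

\begin{definition}
$N$ is the class of sets which are hereditarily definable in $(V^*,\in,V)$ from finitely many parameters in $V\cup\{\bar G\}\cup V_\kappa^{V^*}$.
\end{definition}

As usual for relative ordinal definability, $N$ is a transitive model of $\ZF$. It includes $V[\bar G]$, and $V_\kappa^N=V_\kappa^{V^*}$. For a cut $(z,\beta)$ we have $H\res\beta\in V_\kappa^{V^*}$. Also, a chart for $z$ carries $G\res z$ to a member of $V_\kappa^{V^*}$. So $V[G\res z][H\res\beta]\subseteq N$.

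By reflection, for each $X\in V^*$ with $X\subseteq N$ there is $\theta$ with the following property. Every member of $X$ is definable over $(V_\theta^{V^*},\in,V^V_\theta)$ from $\bar G$, a member of $V_\theta^V$, and a member of $V_\kappa^{V^*}$.

\begin{lemma}\label{lem:closure}
\begin{enumerate}
\item Every sequence of members of $N$ of length less than $\kappa$ in $V^*$ belongs to $N$. Hence $N\models\DC_{<\kappa}$.
\item For every nonempty $X\in N$ there are $\lambda$ and a surjection $f\colon\lambda\times V_\kappa^N\to X$ in $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take $\theta$ as above for the range of the sequence. In $V^*$ choose, for the $\xi$-th entry, parameters $a_\xi\in V^V_\theta$ and $b_\xi\in V_\kappa^{V^*}$, where $a_\xi$ also codes the formula. As $\kappa$ is regular, $\langle b_\xi\rangle_\xi\in V_\kappa^{V^*}$. Through a well ordering of $V_\theta^V$ in $V$, \ref{lem:star}(1) gives $\langle a_\xi\rangle_\xi\in N$. The given sequence is definable from these two, $\theta$ and $\bar G$. The statement about $\DC_{<\kappa}$ follows because $V^*\models\ZFC$.

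For (2), enumerate in $V$, in some length $\lambda$, the pairs which consist of a formula and a member of $V^V_\theta$. Let $f(\gamma,b)$ be the set defined from $\bar G$, $b$ and the $\gamma$-th pair, if this set exists and lies in $X$. Otherwise let $f(\gamma,b)$ be a fixed member of $X$. Then $f$ is definable from allowed parameters, so $f\in N$.
\end{proof}

\begin{theorem}\label{thm:small}
Every $Y\in N$ with $Y\subseteq V$ lies in an extension of $V[\bar G]$ by a forcing of size less than $\kappa$.
\end{theorem}

\begin{proof}
By \ref{lem:star}(1) there is a cut $(z,\beta)$ such that $Y$ is definable in $(V^*,\in,V)$ from $\bar G$, $G\res z$, $H\res\beta$ and a member of $V$. Let $\varphi(a)$ express $a\in Y$ in the forcing language of $Q$ over $V[G]$. Since $Q_{\ge\beta}$ is weakly homogeneous,
\[
a\in Y\iff\exists c\in H\res\beta\ \ (c,1)\forces_Q\varphi(a).
\]
Fix in $V$ a set $E\supseteq Y$, and a set of $P_z$-names which contains a name for each member of $Q_{<\beta}$. Let $Y'$ be the set of pairs $(a,\dot c)$ such that $a\in E$, $\dot c$ is one of these names, and its interpretation $c$ by $G\res z$ is a member of $Q_{<\beta}$ with $(c,1)\forces_Q\varphi(a)$. The forcing $Q$ is definable in $V[G]$ from $\bar G$. So \ref{thm:definable} applies to $Y'$, and we get
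\[
Y\in V[\bar G][G\res z][H\res\beta].
\]

It remains to see that this model is a small extension of $V[\bar G]$. Let $\bar G^+$ be the part of $\bar G$ above $\kappa_z$. It is computed from the part of $G$ above $z$. By the product structure of $P$, the filter $G\res z$ is generic over $V[\bar G^+]$. The remaining part of $\bar G$ is computed from $G\res z$. Hence
\[
V[\bar G^+]\subseteq V[\bar G]\subseteq V[\bar G^+][G\res z][H\res\beta]=V[\bar G][G\res z][H\res\beta].
\]
The last model is an extension of the first by $P_z*\dot Q_{<\beta}$, which has a dense subset of size less than $\kappa$. By the intermediate model theorem, it is an extension of $V[\bar G]$ by a quotient of the completion of this forcing. The quotient also has size less than $\kappa$.
\end{proof}

\section{Properties of $\kappa$ in $N$}\label{Kappa}

\begin{theorem}\label{thm:super}
The following holds in $N$. Let $\mu<\kappa$ be an infinite regular cardinal and let $X\supseteq\kappa$. Then there is a normal fine measure on $P_\kappa(X)$ which contains
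\[
\{x\mid x\cap\kappa\text{ is an ordinal of cofinality }\mu\}.
\]
\end{theorem}

\begin{proof}
Let $f\colon\lambda\times V_\kappa^N\to X$ be given by \ref{lem:closure}(2). We may assume that $\lambda$ is a cardinal of $V$ and $\lambda\ge(\kappa^+)^V$. The cardinal $\mu$ is regular in $V$, so let $K$ and $W$ be given by \ref{thm:measure}. Since $W\in V[\bar G]\subseteq N$, the filter $W'$ which $W$ generates in $N$ is a member of $N$.

By the argument of L\'evy and Solovay \cite{LS}, $W$ generates a normal fine measure on $K$ in every extension of $V[\bar G]$ by a forcing of size less than $\kappa$. A subset of $K$ is a subset of $V$, and a $\lambda$-sequence of subsets of $K$ is coded by a subset of $\lambda\times K$. So by \ref{thm:small}, $W'$ is a normal fine measure on $K$ in $N$.

For $W'$-almost all $x$, the ordinal $\alpha=x\cap\kappa$ lies in $C$, exceeds $\mu$, and satisfies $\cf^V(o(\alpha))=\mu$. By \ref{thm:cof}(1) there is a nondecreasing cofinal map from $\mu$ into such an $\alpha$. This map lies in $N$, so $\cf^N\alpha=\mu$.

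From now on work in $N$. For such $x$ let
\[
x^*=f[x\times V_{x\cap\kappa}].
\]
Each $V_\xi$ with $\xi<\kappa$ can be well ordered in type less than $\kappa$. Hence $x^*\in P_\kappa(X)$. Let $W^*$ be the image of $W'$ under $x\mapsto x^*$. It is a fine measure on $P_\kappa(X)$.

To see that $W^*$ is normal, let $\langle Y_a\mid a\in X\rangle$ be a family of its members. For $\gamma<\lambda$ and $\xi<\kappa$, completeness gives
\[
Z_{\gamma,\xi}=\{x\mid\forall b\in V_\xi\ \ x^*\in Y_{f(\gamma,b)}\}\in W'.
\]
By two diagonal intersections, almost every $x$ lies in $Z_{\gamma,\xi}$ for all $\gamma\in x$ and all $\xi\in x\cap\kappa$. As $x\cap\kappa$ is a limit ordinal, such an $x$ satisfies $x^*\in Y_a$ for every $a\in x^*$.

Finally, $x^*\cap\kappa=x\cap\kappa$ for almost all $x$. The inclusion $\supseteq$ follows from the fineness of $W^*$ and a diagonal intersection. For the other inclusion, each set $\kappa\cap f[\{\gamma\}\times V_\xi]$ is bounded in $\kappa$. So it is included in $x$ for almost all $x$, and two diagonal intersections finish the proof.
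\end{proof}

The next proposition shows that we have realized all the possible cofinalities, and that the amount of choice cannot be increased.

\begin{proposition}[$\ZF$]\label{prop:optimal}
Suppose that $\kappa$ is the least weakly inaccessible cardinal and that $D$ is a normal measure on $\kappa$. Then $D$ concentrates on the ordinals of one fixed cofinality $\mu<\kappa$. Moreover, some $\kappa$-indexed family of nonempty sets has no choice function, so $\DC_\kappa$ fails.
\end{proposition}

\begin{proof}
The uncountable limit cardinals below $\kappa$ form a club, and all of them are singular. So the function $\alpha\mapsto\cf\alpha$ is regressive on a set in $D$. Hence it takes a constant value $\mu$ on a set in $D$.

Suppose that we could choose a cofinal map $c_\alpha\colon\mu\to\alpha$ for each $\alpha$ in this set. For each $\xi<\mu$ the function $\alpha\mapsto c_\alpha(\xi)$ is regressive, so it has a unique constant value on a set in $D$. By completeness, $c_\alpha=c_{\alpha'}$ for two distinct ordinals $\alpha$ and $\alpha'$. This is absurd.
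\end{proof}

\section{What has been obtained?}\label{Summary}

\begin{theorem}
Let $\kappa$ be supercompact. Then some set generic extension has an inner model of $\ZF+\DC_{<\kappa}$ in which the following hold.
\begin{enumerate}
\item $\kappa$ is inaccessible, and $V_\kappa\models\ZFC$.
\item $\kappa$ is the least weakly inaccessible cardinal and the least measurable cardinal.
\item $\kappa$ is supercompact: for every set $X$ there is a normal fine measure on $P_\kappa(X)$.
\item For every infinite regular $\mu<\kappa$ there is a normal measure on $\kappa$ which concentrates on the ordinals of cofinality $\mu$. In particular this holds for $\mu=\omega_1$.
\end{enumerate}
\end{theorem}

\begin{proof}
First force $2^\kappa=\kappa^+$ while keeping $\kappa$ supercompact, and then take the model $N$. It satisfies $\DC_{<\kappa}$ by \ref{lem:closure}.

We have $V_\kappa^N=V_\kappa^{V^*}$. So by \ref{lem:star}(2), in $N$ the cardinal $\kappa$ is regular, and every $V_\xi$ with $\xi<\kappa$ can be well ordered in type less than $\kappa$. Thus $\kappa$ is inaccessible under each of the usual choiceless definitions, and $V_\kappa\models\ZFC$. By the same lemma no smaller cardinal is weakly inaccessible. A measurable cardinal below $\kappa$ would be measurable in $V_\kappa$, and hence inaccessible, so there is none.

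For (3), apply \ref{thm:super} to $X\cup\kappa$ and project by $x\mapsto x\cap X$. For (4), and for the measurability of $\kappa$, apply it to $X=\kappa$.
\end{proof}

\section{Concluding Remarks}\label{Remarks}

\begin{enumerate}
\item Supercompactness is meant here in terms of measures, and it has to be. The critical point of an elementary embedding from $V_{\kappa+1}$ into a transitive set is never the least weakly inaccessible cardinal, since its inaccessibility would reflect.
\item We do not know whether the measure on cofinality $\mu$ can be the club filter restricted to that cofinality, with $V_\kappa\models\ZFC$ as above.
\item All cofinalities occur in $N$. It would be interesting to prescribe the set of cofinalities which carry a normal measure.
\item Clause (4) uses only a bounded degree of supercompactness. We have not determined its exact consistency strength.
\end{enumerate}

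\end{document}
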